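\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\rep}{\overline{\rho}}
\DeclareMathOperator{\N}{Norm}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
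\DeclareMathOperator{\tr}{tr}

\title{\bf Asymptotic Fermat for signatures $(r,r,p)$ with a prescribed prime dividing $z$, over all totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be any totally real field and $r\geq5$ any prime. We prove that, for all large primes $p$, the equation $x^r+y^r=z^p$ has no non-trivial, primitive solution in $\cO_K$ with $z$ divisible by a prime above $2$. Mocanu obtained this conclusion under a hypothesis on an $S$-unit equation, which we remove.

More generally, we treat $Ax^r+By^r=Cz^p$ with arbitrary non-zero coefficients in $\cO_K$. For large $p$, every prime that divides $z$ but not $rABC$ has norm greater than $p^{\delta}$, for a fixed $\delta>0$. The proof uses Frey abelian varieties for which level lowering removes the primes above $2$.
\end{abstract}

\section{Introduction}

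Since Wiles' proof of Fermat's Last Theorem \cite{W}, the \textit{modular method} has been the main tool for studying the generalized Fermat equation
\begin{equation}\label{gfe}
Ax^q+By^r=Cz^p,\qquad 1/q+1/r+1/p<1,
\end{equation}
of \textit{signature} $(q,r,p)$. Over a number field $K$, a solution $(x,y,z)\in\cO_K^3$ is \textit{primitive} if its entries generate the unit ideal, and \textit{non-trivial} if none of them is zero. Darmon and Granville \cite{DG} showed that each signature has finitely many primitive solutions over $\Q$. The $abc$ conjecture predicts more.

\begin{conjecture}\label{conj}
Let $A,B,C$ be non-zero integers. As the signature varies, the non-trivial, primitive integer solutions of \eqref{gfe} give only finitely many triples $(x^q,y^r,z^p)$.
\end{conjecture}

When the varying exponent is a prime $p$, the method has three steps.
\begin{itemize}
\item[\textbf{Step 1.}] \textbf{Frey variety.} From a solution, build a two-dimensional $p$-adic Galois representation whose reduction has bounded ramification.
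\item[\textbf{Step 2.}] \textbf{Modularity and level lowering.} Show that the reduction is irreducible and comes from one of finitely many Hilbert newforms.
\item[\textbf{Step 3.}] \textbf{Elimination.} Rule out each of these newforms.
\end{itemize}

This paper concerns signature $(r,r,p)$ with $r\geq5$ a fixed prime:
\begin{equation}\label{key}
Ax^r+By^r=Cz^p .
\end{equation}
For $A=B=1$, Freitas \cite{F15} constructed Frey elliptic curves, and Billerey, Chen, Dieulefait and Freitas \cite{BCDF1} developed an approach through hyperelliptic curves. For each $r\geq 11$, Freitas \cite{F26} has solved the equation over $\Q$ for infinitely many $C$ and all large $p$. Kara, Mocanu and \"Ozman \cite{KMO} have results that assume the weak Frey--Mazur conjecture.

When $A=B=C=1$, the solution $(1,0,1)$ obstructs Step 3, and it is usual to require that a given prime divides $z$. Integer solutions with $r\mid z$ and $z$ odd are excluded in \cite{BCDF2} for $250$ primes $r<3000$ and large $p$. For a prime $\fP\mid2$, the closest result to ours is the main theorem of Mocanu \cite{M}. Let $K$ be totally real, let $\fP\mid 2$ be a prime of $K^+=K(\zeta_r+\zeta_r^{-1})$, and suppose that
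\begin{equation}\label{sunit}
\max(|v_\fP(\lambda)|,|v_\fP(1-\lambda)|)\leq4v_\fP(2)\quad\text{whenever }\lambda,\,1-\lambda\in\cO_{K^+}[1/2r]^*.
\end{equation}
Her theorem says that, for large $p$, the equation $x^r+y^r=z^p$ has no non-trivial, primitive solution over $K^+$ with $\fP\mid z$. Over $\Q$ she verifies \eqref{sunit} when $r\equiv3,5\pmod 8$, the prime $2$ is inert in $K^+$, and $K^+$ has odd narrow class number. Table \ref{tab} lists related results.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Reference & Field & Restriction\\ \hline
Freitas--Najman \cite{FN} & $\Q$ & certain $C$, positive density of $p$\\ \hline
Freitas--Mocanu, see \cite[Cor.~1.5]{BCDF2} & $\Q$ & a computed list of primes $r$\\ \hline
Mocanu \cite{M} & totally real & $C=1$ and \eqref{sunit}\\ \hline
Jha--Sahoo \cite{JS} & totally real & a restricted class of fields\\ \hline
\end{tabular}
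\caption{Earlier results on $x^r+y^r=Cz^p$ under a divisibility condition at $2$}
\label{tab}
\end{table}

\subsection{Our Results}

Our first theorem says that hypothesis \eqref{sunit} can be dropped. It applies to every totally real field, and so also to $K^+$.

\begin{theorem}\label{main}
For every totally real field $K$ and every prime $r\geq5$ there is a constant $B_{K,r}$ with the following property. If $p>B_{K,r}$ is prime, then $x^r+y^r=z^p$ has no non-trivial, primitive solution $(x,y,z)\in\cO_K^3$ in which $z$ is divisible by a prime above $2$.
\end{theorem}

It is a special case of a result with arbitrary coefficients.

\begin{theorem}\label{main2}
Let $K$ be a totally real field, $r\geq5$ a prime, and $A,B,C\in\cO_K$ non-zero. There are constants $p_0$ and $\delta>0$, depending only on $K,r,A,B,C$, with the following property. Let $p>p_0$ be prime and let $(x,y,z)\in\cO_K^3$ be a non-trivial, primitive solution of \eqref{key}. Then every prime $\fq\nmid rABC$ that divides $z$ satisfies
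\[
\N(\fq)>p^{\delta}.
\]
\end{theorem}

\begin{corollary}\label{corQ}
Let $r\geq5$ be prime and let $A,B,C$ be odd integers. For all large primes $p$, equation \eqref{key} has no non-trivial, primitive integer solution with $z$ even.
\end{corollary}

Letting the exponent range over all integers gives part of Conjecture \ref{conj}.

\begin{corollary}\label{corfin}
Let $K,r,A,B,C$ be as in Theorem \ref{main2}, and fix a prime $\fq\nmid rABC$. As $n$ runs over all integers $n\geq2$, the non-trivial, primitive solutions of $Ax^r+By^r=Cz^n$ with $\fq\mid z$ give only finitely many ratios $x/y$. If $K=\Q$, they give only finitely many triples $(x,y,z^n)$.
\end{corollary}

\begin{corollary}\label{corcomp}
Let $K$ be totally real, and let the positive integer $m$ have two distinct prime factors, both at least $5$. There is $\delta>0$ such that, for all large primes $p$ and all non-trivial, primitive solutions of $x^m+y^m=z^p$ in $\cO_K$, every prime dividing $z$ has norm greater than $p^\delta$.
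\end{corollary}

\begin{remark}
We do not prove Conjecture \ref{conj} in full for signature $(r,r,p)$. Theorem \ref{main2} does not exclude solutions in which each prime factor of $z$ is large or divides $rABC$.

The constant $\delta$ is effective. The bounds on $p$ are ineffective, as is the one in \cite{M}, because our proof of modularity uses Faltings' theorem. They become effective if abelian varieties of $\GL_2$-type over totally real fields are assumed modular.
\end{remark}

The reason for \eqref{sunit} is that the Frey elliptic curve has $v_\fP(j)\equiv8v_\fP(2)\pmod p$, so $\fP$ survives level lowering. We use a cyclic cover of $\PP^1$ of degree $r$, for which $2$ behaves like any other prime. Then $\fP$ disappears from the level, and the Ramanujan bound eliminates all the newforms at once.

These covers belong to Darmon's program \cite{D00}. Golfieri Madriaga and Pacetti \cite{GP} study the corresponding hypergeometric motives and point out that they are tame at $2$. What has to be supplied is Step 2, over an arbitrary totally real field.

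For modularity we follow Darmon's idea \cite{D99} of moving along congruences between such families. To avoid reducible residual representations, we first multiply the degree of the cover by an auxiliary prime. This device appears in work of Mocanu, Pacetti and Villagra Torcomian \cite{MPV}, who treat rational parameters and remark on totally real ones. We give a short direct proof of the statement we need. For irreducibility we adapt the argument of Freitas and Siksek \cite{FS2}; see also \cite{BCDF1}. It requires one fixed prime not dividing $z$, which we obtain from Chebotarev's theorem or from Freitas' elliptic curves.

\subsection{Notational conventions}

We write $G_K$ for the absolute Galois group, $G_\fq\supset I_\fq$ for decomposition and inertia groups, and $\chi_\ell$ for the $\ell$-adic cyclotomic character, of Hodge--Tate weight $1$. A two-dimensional representation has \textit{weights $\{0,1\}$} if these are its Hodge--Tate weights for every embedding. It is \textit{modular} if it arises from a Hilbert newform of parallel weight $2$. Residual representations take values in $\GL_2(\overline{\F}_\ell)$, so irreducible means absolutely irreducible.

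Let $\rho:G_K\to\GL_2(\overline{\Z}_p)$ have determinant $\chi_p$.
\begin{itemize}
\item We call $\rho$ \textit{multiplicative at $\fq$} if $\rho|_{G_\fq}$ has semisimplification $\mu\oplus\mu\chi_p$, with $\mu$ unramified and $\mu^2=1$.
\item We call $\rep$ \textit{good at $\fq$} if $\rep|_{G_\fq}$ has a lift of determinant $\chi_p$ that is unramified when $\fq\nmid p$, and crystalline with weights $\{0,1\}$ when $\fq\mid p$.
\end{itemize}

Theorem \ref{main2} for a finite totally real extension $K'/K$ implies the theorem for $K$, with $\delta$ divided by $[K':K]$. So, except in Section \ref{seccor}, \emph{we assume that $K$ is totally real, Galois over $\Q$, and contains $\zeta_{3r}+\zeta_{3r}^{-1}$.} Then
\[
L:=K(\zeta_{3r})=K(\zeta_3)=K(\zeta_r)
\]
is a quadratic extension of $K$. We put $\zeta_N=\zeta_{3r}^{3r/N}$ for $N\mid3r$. Finally, $\kappa=-A/B$, and $S$ is the set of primes of $K$ dividing $rABC$.

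\section{Constructing Frey Abelian Varieties}

\subsection{Three Families of Curves}

Put $c=r+1$. We only use that $2c+1$ is prime to $3r$ and that $c(c+1)$ is prime to $r$. For $t\neq0,1$ and $N\in\{3,r,3r\}$, let $\cC_{N,t}$ be the smooth projective curve
\[
Y^N=\phi_t(X),\qquad \phi_t(X)=t^{c}X\left(\frac{X-1}{X-t}\right)^{2c+1},
\]
and let $J_{N,t}$ be its Jacobian. The map to the $X$-line is totally ramified over $0,1,t,\infty$ and unramified elsewhere, so the genus is $N-1$. Since $\phi_t(t/X)=1/\phi_t(X)$, the curve has automorphisms
\[
\sigma(X,Y)=(X,\zeta_NY),\qquad \iota(X,Y)=(t/X,1/Y),
\]
with $\iota^2=1$ and $\iota\sigma\iota=\sigma^{-1}$.

Let $t\in K\setminus\{0,1\}$. Then $G_K$ fixes $\iota$ and sends $\sigma$ to $\sigma^{\pm1}$. For a prime $\ell$ and a primitive $N$th root of unity $\eta\in\overline{\Q}_\ell$, it therefore fixes the idempotent
\[
e_\eta=\frac{1+\iota}{2N}\sum_{m=0}^{N-1}(\eta^m+\eta^{-m})\sigma^m .
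\]
Put $V=T_\ell J_{N,t}\otimes\overline{\Q}_\ell$, and let $\rho_{t,\eta}$ be the representation of $G_K$ on $e_\eta V$. Write $V_\eta$ for the $\eta$-eigenspace of $\sigma$ on $V$.

\begin{lemma}\label{basic}
The representation $\rho_{t,\eta}$ has dimension $2$ and determinant $\chi_\ell$. It is potentially semistable with weights $\{0,1\}$ at the primes above $\ell$, and its restriction to $G_L$ is isomorphic to $V_\eta$.
\end{lemma}

\begin{proof}
Each non-trivial power of $\sigma$ has four fixed points, hence trace $-2$ on $V$. As $\dim V=2N-2$, we get $\dim V_\eta=2$. The involution $\iota$ exchanges $V_\eta$ and $V_{\eta^{-1}}$, and $e_\eta V$ is the space of $\iota$-invariants in their sum. So $1+\iota:V_\eta\to e_\eta V$ is an isomorphism of $G_L$-modules.

The Weil pairing is preserved by $\sigma$ and $\iota$, so it is non-degenerate on $e_\eta V$. This gives the determinant. A summand of $V$ is potentially semistable with each weight equal to $0$ or $1$, and the determinant forces one of each.
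\end{proof}

Let $\Psi_N$ be the minimal polynomial of $\zeta_N+\zeta_N^{-1}$. Let $\cA_{N,t}\subset J_{N,t}$ be the identity component of the common kernel of $1-\iota$ and $\Psi_N(\sigma+\sigma^{-1})$. It is an abelian variety over $K$ of dimension $\varphi(N)/2$, with real multiplication by $\Q(\zeta_N+\zeta_N^{-1})$ defined over $K$. Its two-dimensional representations are the $\rho_{t,\eta}$, for all $\ell$ and all $\eta$ of order $N$. They form a compatible system \cite[Chapter II]{Rib}. Hence if one of them is modular then all are, and we then call $\cA_{N,t}$ modular. Note that $\cA_{3,t}$ is an elliptic curve.

\begin{lemma}\label{cong}
Let $\eta,\eta'\in\overline{\Z}_\ell$ be roots of unity with orders in $\{3,r,3r\}$ and with the same image in $\overline{\F}_\ell$. Then $\rep_{t,\eta}|_{G_L}$ and $\rep_{t,\eta'}|_{G_L}$ have isomorphic semisimplifications.
\end{lemma}

\begin{proof}
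Take a prime of $L$ at which $3r\ell$, $t$ and $t-1$ are units, with residue field $\F_q$. For $X\in\F_q\setminus\{0,1,t\}$, define $\nu(X)\in\Z/3r\Z$ by $\phi_t(X)^{(q-1)/3r}=\zeta_{3r}^{\nu(X)}$. Let $N$ be the order of $\eta$. Counting the fixed points of $\sigma^{-m}\Frob$ on the reduction of $\cC_{N,t}$ gives
\[
q+1-\tr(\sigma^{-m}\Frob\mid V)=4+N\cdot\#\{X:\nu(X)\equiv m \bmod N\}.
\]
Multiply by $\eta^m/N$ and sum over $m$ modulo $N$. The result is
\[
\tr(\Frob\mid V_\eta)=-\sum_X\eta^{\nu(X)}.
\]
The same formula holds for $\eta'$. So the two residual representations have equal traces and determinants on almost all Frobenius elements of $G_L$. Now apply the theorems of Chebotarev and Brauer--Nesbitt.
\end{proof}

\subsection{Reduction}

\begin{lemma}\label{red}
Let $N\in\{3,r\}$. Let $k$ be a complete discretely valued field of characteristic $0$ with perfect residue field, whose normalized valuation $v$ satisfies $v(N)=0$. Let $t\in k\setminus\{0,1\}$.
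\begin{enumerate}
\item If $v(t)=v(t-1)=0$, then $J_{N,t}$ has good reduction.
\item If $v(t-1)>0$, then $J_{N,t}$ has toric reduction. The character group of the torus is the Galois module $\{(n_\xi)\in\Z^{\mu_N}:\sum n_\xi=0\}$, and the monodromy pairing is $v(t-1)\sum n_\xi n'_\xi$.
\item If $N=r$ and $v(t)$ is a non-zero multiple of $r$, then $J_{r,t}$ has good reduction.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we choose a semistable model of the $X$-line on which the four branch points specialize to distinct smooth points, and we normalize it in $\cC_{N,t}$. Near a smooth point, and up to the $N$th power of a constant, $\phi_t$ will be a unit or a unit times a power of a local coordinate with exponent prime to $N$. Since $v(N)=0$, the normalization is smooth above such a point. So only the nodes need attention.

(i) The standard model of $\PP^1$ has no node.

(ii) Put $Z=X-1$ and $Z'=(t-1)/(X-1)$. Take the model $ZZ'=t-1$ in $\PP^1\times\PP^1$, whose special fibre is two lines crossing at $Z=Z'=0$. We have
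\[
\phi_t=t^c(1+Z)(1-Z')^{-2c-1}.
\]
This is a unit with value $1$ at the node, so the cover is \'etale there. The node thus has $N$ preimages, indexed by the roots of $Y^N=1$, and each is a node of thickness $v(t-1)$. Above the two lines lie the rational curves $Y^N=1+Z$ and $Y^N=(1-Z')^{-2c-1}$. The dual graph therefore has two vertices joined by $N$ edges. The claim follows from the description of the character group and the monodromy pairing in terms of this graph \cite[\S12]{SGA}.

(iii) Good reduction may be checked after an unramified extension, so assume $t=w^r$ with $w\in k$. If $v(t)>0$, put $Z=X$ and $Z'=t/X$, so that $ZZ'=w^r$ and
\[
\phi_t=t^cZ^{-2c}(Z-1)^{2c+1}(1-Z')^{-2c-1}.
\]
If $v(t)<0$, put $Z=1/X$ and $Z'=X/t$, so that $ZZ'=w^{-r}$ and
\[
\phi_t=t^{-c-1}Z^{-2c-2}(1-Z)^{2c+1}(Z'-1)^{-2c-1}.
\]
In both cases the exponent of $Z$ is prime to $r$. So, \'etale locally at the node, the normalization is $Z_1Z_1'=w^{\pm1}$, with $Z=Z_1^r$ and $Z'=(Z_1')^r$. It has a single node. Each of the two lines carries a totally ramified point, so one smooth component lies above it. The dual graph is a tree, and hence the Jacobian has good reduction.
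\end{proof}

Residue characteristic $2$ is allowed in Lemma \ref{red}. The next lemma extends a familiar property of the Tate curve.

\begin{lemma}\label{toric}
Let $J/K$ be an abelian variety with toric reduction at $\fq$, whose monodromy pairing at $\fq$ is divisible by $p$. Let $e\in\mathrm{End}_{\overline K}(J)\otimes\overline{\Z}_p$ be an idempotent fixed by $G_K$, such that $\rho=e(T_pJ\otimes\overline{\Z}_p)$ has rank $2$ and determinant $\chi_p$. Then $\rep$ is good at $\fq$.
\end{lemma}

\begin{proof}
Over $K_\fq$ there is a uniformization $J=T/w(\Lambda)$, where $T$ is an unramified torus and $\Lambda$ an unramified lattice. Endomorphisms of $J$ act on $T$ and $\Lambda$. Let $k$ be the maximal unramified extension of $K_\fq$. A uniformizer of $K_\fq$ splits $T(k)$ as the product of $T(\cO_k)$ and the cocharacter group. The second component of $w$ is the monodromy pairing. Hence $w=w_0w_1^p$, for homomorphisms $w_0:\Lambda\to T(\cO_k)$ and $w_1:\Lambda\to T(k)$ that commute with $G_\fq$ and with endomorphisms. Now
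\[
J[p]=\{(s,\lambda)\in T(\overline k)\times\Lambda:s^p=w(\lambda)\}\big/\{(w(\lambda),p\lambda):\lambda\in\Lambda\}.
\]
The map $(s,\lambda)\mapsto(sw_1(\lambda)^{-1},\lambda)$ identifies this equivariantly with the $p$-torsion of the $1$-motive $M=[w_0:\Lambda\to T]$.

As $M$ extends over the integers of $K_\fq$, its Tate module is unramified if $\fq\nmid p$ and crystalline if $\fq\mid p$. Like $T_pJ$, it is an extension of $\Lambda\otimes\Z_p$ by $T_pT$. So $e(T_pM\otimes\overline{\Z}_p)$ lifts $\rep|_{G_\fq}$ and has the same semisimplification as $\rho|_{G_\fq}$. In particular it has determinant $\chi_p$, and weights $\{0,1\}$ if $\fq\mid p$.
\end{proof}

\subsection{The Frey Representation}

Let $(x,y,z)$ be a non-trivial, primitive solution of \eqref{key} with $p\nmid 2r$. Put
\begin{equation}\label{deft}
t=\kappa\left(\frac xy\right)^r,\qquad\text{so that}\qquad 1-t=\frac{Cz^p}{By^r}.
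\end{equation}
Choose $\eta\in\overline{\Z}_p$ of order $r$. The idempotent $e_\eta$ is $p$-integral, and we define
\begin{equation}\label{frey}
J=J_{r,t},\qquad \rho=e_\eta(T_pJ\otimes\overline{\Z}_p).
\end{equation}
Thus $\rho$ is a lattice in $\rho_{t,\eta}$.

\begin{proposition}\label{local}
Let $\fq\notin S$. If $\fq\nmid z$, then $J$ has good reduction at $\fq$. If $\fq\mid z$, then $v_\fq(1-t)=pv_\fq(z)$ and $\rho$ is multiplicative at $\fq$. In both cases $\rep$ is good at $\fq$.
\end{proposition}

\begin{proof}
By primitivity, $\fq$ divides at most one of $x,y,z$. If $\fq\nmid z$, then \eqref{deft} shows that part (i) or (iii) of Lemma \ref{red} applies. So $J$ has good reduction, and $\rho|_{G_\fq}$ is itself a lift of the required kind.

If $\fq\mid z$, then $v_\fq(1-t)=pv_\fq(z)$ by \eqref{deft}. By Lemma \ref{red}(ii), the reduction is toric and the monodromy pairing is divisible by $p$. So $\rep$ is good at $\fq$ by Lemma \ref{toric}. The group $G_\fq$ acts on $\mu_r$ through an unramified quotient of order at most $2$. Hence each constituent of $T_pJ\otimes\overline{\Q}_p$ on $G_\fq$ is $\mu$ or $\mu\chi_p$, with $\mu$ unramified and $\mu^2=1$. Since $\det\rho=\chi_p$, the representation $\rho$ is multiplicative at $\fq$.
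\end{proof}

\section{Theoretical Background}

\subsection{Modularity}

We start from two known theorems. The first is due to Freitas, Le Hung and Siksek \cite{FLS}.

\begin{theorem}\label{FLS}
Over a given totally real field, the non-modular elliptic curves have only finitely many $j$-invariants.
\end{theorem}

\begin{theorem}\label{lift}
Let $\ell$ be an odd prime, and let $\rho:G_K\to\GL_2(\overline{\Q}_\ell)$ be continuous, unramified almost everywhere, and of determinant $\chi_\ell$. Suppose that
\begin{enumerate}
\item $\rho$ is potentially semistable with weights $\{0,1\}$ at each prime above $\ell$;
\item $\rep$ is modular;
\item $\rep|_{G_{K(\zeta_\ell)}}$ is irreducible.
\end{enumerate}
Then $\rho$ is modular.
\end{theorem}

\begin{proof}
See \cite[Th\'eor\`eme 3.2.2]{BD}, which builds on \cite{Kis}. The extra condition imposed there when $\ell=5$ is unnecessary; see \cite{FLS} and \cite{KT}. The result is recorded in this form in \cite[Theorem 2.4]{MPV}.
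\end{proof}

The following lemma supplies hypothesis (iii). Its proof is in Appendix \ref{app}.

\begin{lemma}\label{generic}
Let $(N,\ell)$ be $(3,r)$ or $(r,3)$, and let $\eta\in\overline{\Z}_\ell$ have order $N$. For all but finitely many $u\in K$, the representation $\rep_{t,\eta}|_{G_L}$ with $t=\kappa u^r$ is irreducible.
\end{lemma}

\begin{corollary}\label{modular}
For all but finitely many $u\in K$, the variety $\cA_{r,t}$ with $t=\kappa u^r$ is modular.
\end{corollary}

\begin{proof}
The $j$-invariant of $\cA_{3,t}$ is a rational function of $t$. It has a pole at $t=1$, by Lemma \ref{red}(ii) over $\mathbb{C}((t-1))$, so it is not constant. By Theorem \ref{FLS}, after discarding finitely many $u$ we may assume that $\cA_{3,t}$ is modular. We may also assume that the conclusion of Lemma \ref{generic} holds in both cases.

We use the following observation twice. Two representations of $G_K$ whose restrictions to $G_L$ are irreducible and isomorphic differ by a character of $\Gal(L/K)$. So if one is modular, the other is too. Let $\eta_3$ and $\eta_r$ denote roots of unity of orders $3$ and $r$ in $\overline{\Z}_\ell$.

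First take $\ell=r$. Then $\eta_3\eta_r$ is congruent to $\eta_3$. By Lemmas \ref{cong} and \ref{generic}, the representation $\rep_{t,\eta_3\eta_r}$ is irreducible on $G_L=G_{K(\zeta_r)}$ and is a twist of the modular representation $\rep_{t,\eta_3}$. By Lemma \ref{basic} and Theorem \ref{lift}, $\cA_{3r,t}$ is modular.

Now take $\ell=3$. Then $\eta_3\eta_r$ is congruent to $\eta_r$. In the same way, $\rep_{t,\eta_r}$ is irreducible on $G_L=G_{K(\zeta_3)}$ and is a twist of the modular representation $\rep_{t,\eta_3\eta_r}$. So $\cA_{r,t}$ is modular.
\end{proof}

\subsection{Irreducibility of mod \texorpdfstring{$p$}{p} representations}

For elliptic curves we have the following theorem of Freitas and Siksek \cite[Theorem 2]{FS2}, which rests on Merel's bound for torsion. Recall that $K$ is Galois and totally real.

\begin{theorem}\label{irrE}
If $p$ is large in terms of $K$, then $\rep_{E,p}$ is irreducible for every elliptic curve $E/K$ that is semistable at the primes above $p$.
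\end{theorem}

For this odd representation, irreducibility over $\F_p$ and over $\overline{\F}_p$ are equivalent.

In higher dimension, a fixed prime of good reduction replaces Merel's bound. We need a standard fact \cite[Corollaire 3.4.4]{Ray}, \cite{FL}. Suppose that $p\geq5$ is unramified in $K$ and that $\rep$ is good at $\fq\mid p$. Then every character of $I_\fq$ occurring in $\rep$ has the form
\begin{equation}\label{digits}
\omega_n^{s_0+s_1p+\dots+s_{n-1}p^{n-1}},\qquad s_i\in\{0,1\},
\end{equation}
where $\omega_n$ is a fundamental character of some level $n$. If the character extends to $G_\fq$, we may take $n$ to be the residue degree of $\fq$. Taking every $s_i$ equal to $1$ gives $\overline\chi_p$.

\begin{proposition}\label{irr}
Fix $g\geq1$ and a prime $\fq_0$ of $K$, and let $p$ be large in terms of $K,g,\fq_0$. Let $J/K$ be an abelian variety of dimension $g$ with good reduction at $\fq_0$. Let $\rho$ be a rank $2$ direct summand of $T_pJ\otimes\overline{\Z}_p$ with determinant $\chi_p$. If $\rep$ is good at the primes above $p$, then $\rep$ is irreducible.
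\end{proposition}

\begin{proof}
We may assume that $p\geq5$ is unramified in $K$ and prime to $\fq_0$. Suppose that $\rep$ has semisimplification $\theta\oplus\theta'$. Put $m=\#\GL_{2g}(\Z/15\Z)$. Since $J$ becomes semistable over $K(J[15])$ \cite[\S4.7]{SGA}, the characters $\theta^m$ and $\theta'^m$ are unramified at the primes not above $p$.

Fix a prime $\mathfrak p\mid p$ of $K$. The embeddings into $\overline{\F}_p$ of the residue fields of all primes above $p$ are then indexed by $\Gal(K/\Q)$. So \eqref{digits} attaches to $\theta$ a vector $s=(s_\tau)\in\{0,1\}^{\Gal(K/\Q)}$. Applying the reciprocity law to $\theta^m$ and a totally positive unit $\varepsilon$ gives
\[
\prod_\tau\tau(\varepsilon)^{ms_\tau}\equiv1\pmod{\mathfrak p}.
\]
For each non-constant vector $s$, Dirichlet's unit theorem provides a totally positive unit, independent of $p$, for which this product is not $1$. So $s$ is constant once $p$ is large. After exchanging $\theta$ and $\theta'$ if necessary, $s=0$.

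Now $\theta^m$ is unramified at all finite primes, so $\theta^{mh}=1$, where $h$ is the narrow class number of $K$. Hence $\Frob_{\fq_0}^{mh}$ has the eigenvalue $1$ on $J[p]$. The reduction of $J$ at $\fq_0$ therefore has a point of order $p$ over the extension of degree $mh$ of the residue field. The Weil bound gives $p\leq(1+\N(\fq_0)^{mh/2})^{2g}$, which fails for large $p$.
\end{proof}

\subsection{Level Lowering}

We use the following case of \cite[Th\'eor\`eme 3.2.2]{BD}, which produces modular lifts with prescribed local types.

\begin{theorem}\label{ll}
Let $p\geq7$, and let $\rep:G_K\to\GL_2(\overline{\F}_p)$ be modular, of determinant $\overline\chi_p$, and irreducible on $G_{K(\zeta_p)}$. Let $\Sigma$ be a finite set of primes containing those above $p$ and those at which $\rep$ ramifies. For each $\fq\in\Sigma$, let $\rho_\fq$ be a lift of $\rep|_{G_\fq}$ with determinant $\chi_p$, which is crystalline with weights $\{0,1\}$ if $\fq\mid p$. Then $\rep$ arises from a Hilbert newform of parallel weight $2$ whose level divides the product of the conductors of the $\rho_\fq$ with $\fq\nmid p$.
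\end{theorem}

Step 3 now comes down to the usual comparison of traces at a prime removed from the level, as in \cite{F26} and \cite[Lemma 3.1]{BCDF2}.

\begin{proposition}\label{elim}
Fix $g\geq1$ and a finite set $S'$ of primes of $K$. There is $D\geq1$, depending only on $K,g,S'$, such that the following holds for $p$ large in terms of $K,g,S'$. Let $J/K$ be an abelian variety of dimension $g$, and let $\rho$ be a rank $2$ direct summand of $T_pJ\otimes\overline{\Z}_p$ with determinant $\chi_p$. Suppose that
\begin{enumerate}
\item $\rho$ is modular and $\rep$ is irreducible;
\item $\rep$ is good at every prime outside $S'$;
\item $\rho$ is multiplicative at a prime $\fq\notin S'$.
\end{enumerate}
Then $p\leq(4\N(\fq))^D$.
\end{proposition}

\begin{proof}
Assume that $p\geq7$ is unramified in $K$ and lies below no prime of $S'$. The conclusion is clear if $\fq\mid p$, so let $\fq\nmid p$.

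We first show that $\rep$ is irreducible on $G_{K(\zeta_p)}$. Suppose not. The restriction is not scalar, because $K(\zeta_p)/K$ is cyclic and $\rep$ is irreducible. So it is a sum of two distinct characters. Their eigenlines are exchanged by every $\gamma\in G_K$ for which $\overline\chi_p(\gamma)$ is a non-square, and such a $\gamma$ has trace $0$. Choose a character as in \eqref{digits}, and an inertia element $\gamma$ such that $\omega_n(\gamma)$ generates $\F_{p^n}^*$. Then $\overline\chi_p(\gamma)$ generates $\F_p^*$, so the two eigenvalues of $\rep(\gamma)$ have ratio $-1$. This means that
\[
\sum_{i=0}^{n-1}(2s_i-1)p^i\equiv\frac{p^n-1}{2}\pmod{p^n-1}.
\]
That is impossible, because the left side has absolute value at most $(p^n-1)/(p-1)$.

Apply Theorem \ref{ll}, using the restrictions of $\rho$ at the primes of $S'$ and the lifts given by (ii) at the primes above $p$. The conductor exponents of $J$ at $S'$ are bounded in terms of $K,g,S'$ \cite{BK}, and so are those of its summand $\rho$. Hence $\rep$ arises from a newform $\ff$, with level supported on $S'$, which lies in a finite set depending only on $K,g,S'$. Let $D$ bound the degrees of the Hecke fields of the forms in this set.

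By (iii), for one choice of sign the algebraic integer
\[
a_\fq(\ff)\pm(\N(\fq)+1)
\]
is divisible by a prime above $p$. All conjugates of $a_\fq(\ff)$ have absolute value at most $2\N(\fq)^{1/2}$ \cite{Bl}. So this integer is non-zero, and its conjugates have absolute value at most $4\N(\fq)$. Taking its norm gives the result.
\end{proof}

\section{Proof of Theorem \ref{main2}}

We first find the prime of good reduction required by Proposition \ref{irr}.

\begin{lemma}\label{goodprime}
There is a prime $\fq_0\notin S$, depending only on $K,r,A,B,C$, such that for all large $p$ every non-trivial, primitive solution of \eqref{key} has $\fq_0\nmid z$.
\end{lemma}

\begin{proof}
\textbf{Case 1:} $\kappa$ is not an $r$th power in $K$. Then $X^r-\kappa$ is irreducible, so some element of its Galois group fixes no root. By Chebotarev's theorem there is a prime $\fq_0\notin S$ modulo which $\kappa$ is not an $r$th power. If $\fq_0\mid z$, then $\fq_0\nmid xy$ and $\kappa\equiv(y/x)^r\pmod{\fq_0}$, a contradiction.

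\textbf{Case 2:} $\kappa=\kappa_0^r$ with $\kappa_0\in K$. Let $S'$ consist of $S$ and the primes above $2$, and fix any prime $\fq_0\notin S'$. Suppose that $\fq_0\mid z$. We use the Frey curve of \cite{F15} and \cite{M}. The element $\kappa_0$ is an $S$-unit, and $x_1=-\kappa_0x$ satisfies $x_1^r+y^r=(C/B)z^p$. For $0\leq k\leq(r-1)/2$ put
\[
w_k=\zeta_r^k+\zeta_r^{-k},\qquad f_k=x_1^2+w_kx_1y+y^2 .
\]
Then
\[
f_0\prod_{k\geq1}f_k^2=(C/B)^2z^{2p},\qquad f_j-f_k=(w_j-w_k)x_1y .
\]
For $j\neq k$, only primes above $r$ divide $w_j-w_k$. A prime outside $S'$ dividing two of the $f_k$ would therefore divide $x_1y$, hence both $x$ and $y$, which is impossible. So outside $S'$ the $f_k$ are pairwise coprime and their valuations are multiples of $p$.

Choose distinct indices $i,j,k$ with $\fq_0\mid f_i$, which is possible as $r\geq5$. The numbers
\[
\alpha=(w_k-w_j)f_i,\qquad\beta=(w_i-w_k)f_j,\qquad\gamma=(w_j-w_i)f_k
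\]
have sum zero. The elliptic curve $E:Y^2=X(X-\alpha)(X+\beta)$ has
\[
\Delta=16(\alpha\beta\gamma)^2,\qquad c_4=-16(\alpha\beta+\beta\gamma+\gamma\alpha).
\]
Outside $S'$ this model is minimal and semistable, and the valuations of $\Delta$ are multiples of $p$. At a multiplicative prime, the valuation of $\Delta$ is the monodromy pairing. So $\rep_{E,p}$ is good outside $S'$, by Lemma \ref{toric}.

At $\fq_0$ the reduction is multiplicative and $v_{\fq_0}(j_E)\leq-2p$. For large $p$, this puts $j_E$ outside the finite set of Theorem \ref{FLS}, so $E$ is modular. Also $\rep_{E,p}$ is irreducible by Theorem \ref{irrE}. Proposition \ref{elim} now gives $p\leq(4\N(\fq_0))^D$, which fails for large $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $(x,y,z)$ be a non-trivial, primitive solution of \eqref{key}, and let $\fq\notin S$ divide $z$. Define $t$, $J$ and $\rho$ by \eqref{deft} and \eqref{frey}. Throughout, $p$ is large in terms of $K,r,A,B,C$ only. We check the hypotheses of Proposition \ref{elim} with $g=r-1$ and $S'=S$.

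By Proposition \ref{local}, $\rep$ is good outside $S$, $\rho$ is multiplicative at $\fq$, and $v_\fq(1-t)\geq p$.

Consider the finitely many exceptions $u$ in Corollary \ref{modular} with $\kappa u^r\neq1$. The valuations of the numbers $1-\kappa u^r$, at all primes, have a common bound. Once $p$ exceeds this bound, $x/y$ is not an exception, and so $\rho$ is modular.

By Lemma \ref{goodprime} and Proposition \ref{local}, $J$ has good reduction at the fixed prime $\fq_0$. Hence $\rep$ is irreducible by Proposition \ref{irr}.

Proposition \ref{elim} gives $\N(\fq)\geq p^{1/D}/4$. For large $p$ this exceeds $p^\delta$, where $\delta=1/(2D)$.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollaries \ref{corQ}, \ref{corfin} and \ref{corcomp}}\label{seccor}

In this section $K$ is again an arbitrary totally real field.

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{corQ}]
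In both statements, a prime $\fP\mid2$ does not divide $rABC$, and $\N(\fP)\leq2^{[K:\Q]}$. By Theorem \ref{main2}, it cannot divide $z$ once $p>p_0$ and $p^\delta\geq2^{[K:\Q]}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corfin}]
If $p$ is a prime factor of $n$, then $(x,y,z^{n/p})$ is a non-trivial, primitive solution of \eqref{key}. Theorem \ref{main2} bounds $p$, so it is enough to treat one prime $p$. For this we use the argument of \cite{DG}.

Let $\theta_1,\dots,\theta_r$ be the roots of $AX^r+B$, and let $K'$ be its splitting field over $K$. Away from $rABC$, the elements $x-\theta_iy$ are integral and pairwise coprime, so their valuations are multiples of $p$. They therefore lie in finitely many classes of $K'^*/K'^{*p}$. So $u=x/y$ lifts to a $K'$-point on one of finitely many curves
\[
d_iY_i^p=\frac{u-\theta_i}{u-\theta_r}\qquad(1\leq i\leq r-1),
\]
with $d_i\in K'^*$. The genus $g$ of such a curve satisfies $2g-2=p^{r-1}\bigl(r(1-1/p)-2\bigr)>0$. By Faltings' theorem \cite{Fal}, there are finitely many $u$.

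If $K=\Q$, then primitivity gives $\gcd(x,y)^r\mid C$. So each ratio comes from finitely many pairs $(x,y)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corcomp}]
Let $r_1,r_2\geq5$ be distinct prime factors of $m$. Apply Theorem \ref{main2} to $(x^{m/r_i},y^{m/r_i},z)$ for $i=1,2$. No prime of $K$ divides both $r_1$ and $r_2$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{generic}}\label{app}

As $t$ varies, the $\eta$-eigenspaces of $\sigma$ on $J_{N,t}[\ell]\otimes\overline{\F}_\ell$ form a local system $\mathcal V$ on $\PP^1_L\setminus\{0,1,\infty\}$, with finite monodromy. Since $\ell\nmid N$, it has rank $2$. By Lemma \ref{basic}, its fibre at $t\in K$ is $\rep_{t,\eta}|_{G_L}$. We compute its local monodromy, and then show that reducible fibres give points on curves of genus at least $2$.

\medskip\noindent\textbf{Monodromy at $1$.}
Apply Lemma \ref{red}(ii) over $\mathbb{C}((t-1))$. The monodromy pairing has discriminant $N$, which is prime to $\ell$. So the local monodromy $T$ on $J_{N,t}[\ell]$ satisfies $(T-1)^2=0$, and $T-1$ has rank $N-1$. There are $N-1$ eigenspaces of $\sigma$, each of dimension $2$, so $T-1$ has rank $1$ on each. Thus $T$ acts on $\mathcal V$ as a non-trivial unipotent element.

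\medskip\noindent\textbf{Monodromy at $0$ and $\infty$.}
We work with the homology of the complex curve. For small $|t|$, let $R\subset\cC_{N,t}(\mathbb{C})$ be the preimage of the disc $\{|X|\geq1/2\}\cup\{\infty\}$. The function $1-t/X$ has a holomorphic $N$th root on this disc, so $R$ is given by
\[
Y_1^N=t^cX^{-2c}(X-1)^{2c+1}.
\]
A loop around $t=0$ therefore acts on $R$ as $\sigma^{\pm c}$. The disc contains two branch points, so an Euler characteristic count shows that the $\eta$-part of $H_1(R)$ has dimension $1$. The complement of $R$ is connected, so the $\eta$-part of $H_2(\cC_{N,t},R)$ vanishes. Hence the $\eta$-part of $H_1(R)$ injects into $V_\eta$, and one eigenvalue of the monodromy is $\eta^{\pm c}$. The determinant is $1$, by the pairing in the proof of Lemma \ref{basic}. So the eigenvalues at $0$ are $\eta^c$ and $\eta^{-c}$.

For large $|t|$, the preimage of $\{|X|\leq2\}$ is given by $Y_1^N=-t^{-c-1}X(X-1)^{2c+1}$. The same argument shows that the eigenvalues at $\infty$ are $\eta^{c+1}$ and $\eta^{-c-1}$.

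\medskip\noindent\textbf{Geometric irreducibility.}
Suppose that the geometric monodromy group of $\mathcal V$ preserves a line. The loop around $1$ acts trivially on that line, and the product of the three loops is trivial. So $\eta^{\pm c\pm(c+1)}=1$ in $\overline{\F}_\ell$ for some choice of signs. This is false, because $\eta$ has order $N$ in $\overline{\F}_\ell$ and $N\nmid2c+1$.

Pull $\mathcal V$ back along $t=\kappa u^r$ to the curve $U/L$ obtained from the $u$-line by removing $0$, $\infty$ and the $r$ roots of $\kappa u^r=1$. Let $\Gamma_0\subset\Gamma$ be the geometric and arithmetic monodromy groups of the pullback. The local monodromy at each of the $r$ roots is a non-trivial unipotent element, so $\Gamma_0$ preserves at most one line. As $\Gamma_0$ is normal in the geometric monodromy group of $\mathcal V$, the latter group would preserve that line too. Hence $\Gamma_0$ preserves no line.

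\medskip\noindent\textbf{Reducible fibres.}
Suppose that the fibre at $u\in U(L)$ has a $G_L$-stable line $W$. Then $u$ lifts to an $L$-point on the finite \'etale cover $U_W\to U$ attached to the $\Gamma$-orbit of $W$. Only finitely many covers arise, because the finite group $\Gamma$ has finitely many subgroups.

A geometric component of $U_W$ corresponds to a $\Gamma_0$-orbit of lines, of size $m\geq2$. A non-trivial unipotent element has order $\ell$ and fixes exactly one line. So $m=\ell n$ or $m=\ell n+1$ with $n\geq1$, and above each of the $r$ roots there are $n$ points of ramification index $\ell$. Since $r\geq5$ and $\ell\geq3$, the Riemann--Hurwitz formula shows that the genus $g$ of the component satisfies
\[
2g-2\geq-2(\ell n+1)+rn(\ell-1)\geq n(3\ell-5)-2\geq2 .
\]
By Faltings' theorem \cite{Fal}, each $U_W(L)$ is finite. So only finitely many fibres are reducible. \qed

\end{document}
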